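\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\begin{document}

\title{Moral Heterogeneity and the Pigovian Tax}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Pigovian tax is optimal for consumers who differ in their degree of Kantian morality and know that tax revenue is rebated. Fosgerau and Weibull (2026) prove that it is, given exponential valuations, perfect information, nonnegative prices, and an upper bound on morality below $2\sqrt2-2$. We show that it is optimal for every valuation distribution if and only if information is perfect and one minus the degree of morality is ``new better than used in expectation''. With perfect information and nonnegative prices, the sharp bound on morality is $1/2$ for arbitrary valuation densities, $2/3$ for decreasing densities, $3/4$ for convex densities, and $2\sqrt2-2$ for log-convex densities. No density admits a larger bound. With any imperfection of information, welfare is unbounded and no optimal tax schedule exists. For arbitrary signals, we give sharp conditions for the Pigovian tax to be locally optimal and to be the best proportional tax.
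\end{abstract}

\noindent\textbf{Keywords}: morality, heterogeneity, Pigovian taxation, mean residual life.

\noindent\textbf{JEL codes}: H21, H23, D62, Q58

\section{Introduction}

A tax equal to marginal damage is the textbook remedy for an externality \citep{pigou}. Does the remedy survive when consumers ask what would happen if others behaved as they do? \citet{fw} study this question for consumers with the \emph{homo moralis} preferences of \citet{aw13,aw16}, and for a planner who counts their moral concern as part of welfare. Suppose that consumers understand that the revenue is paid back to them. If they share the same degree of morality $\kappa<1$, the Pigovian tax is the unique optimum. If their degrees of morality differ, it still satisfies the planner's first-order conditions.

The planner's problem is not concave, however, and Fosgerau and Weibull establish global optimality under four assumptions. Valuations are exponentially distributed, consumers know the environmental cost of what they buy, consumer prices are nonnegative, and morality is bounded by a number below $2\sqrt2-2\approx0.83$. Since the first-order conditions need none of these assumptions, one might hope that all four can be dropped. They cannot, and this paper finds the conditions that take their place.

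Consider first perfectly informed consumers. Call $1-\kappa$ a consumer's responsiveness: it is the share of a tax change that is passed on to her buying threshold. We show that the Pigovian tax is optimal for every valuation distribution if and only if responsiveness is \emph{new better than used in expectation}. That is, among the consumers whose responsiveness exceeds any given level, the average excess is at most the average responsiveness in the population. This holds whenever morality has a log-concave density, even one that extends all the way to $\kappa=1$. It also holds whenever average and maximal morality sum to at most one, as they do in the laboratory estimates cited by Fosgerau and Weibull. In these cases, neither exponential valuations nor a restriction on prices is needed.

Suppose next that the planner knows only an upper bound on morality, and that prices must be nonnegative. For each valuation distribution, we give a necessary and sufficient condition for the bound to guarantee that the Pigovian tax is the unique optimum. The best bound is $1/2$ in general, $2/3$ for decreasing densities, $3/4$ for convex densities, and $2\sqrt2-2$ for log-convex densities. The last case contains the theorem of Fosgerau and Weibull. Their constant turns out to be a universal ceiling: there is no valuation distribution for which it can be raised.

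Perfect information, by contrast, is indispensable. However slight the differences in morality, and however small the imperfection of information, welfare is unbounded. The planner can raise the tax that consumers expect to be rebated by levying a prohibitive tax on goods that are then hardly bought. Two positive results remain for arbitrary signals. The Pigovian tax is a strict local optimum if twice the mean of morality plus its variance is at most one. It is also the best uniform price on emissions, provided that consumers do not overestimate environmental costs by too much. Both conditions are sharp.

Section~\ref{sec:model} recalls the model. Sections~\ref{sec:perfect} and~\ref{sec:imperfect} treat perfect and imperfect information, and Section~\ref{sec:ext} turns to proportional taxes and finite populations. Earlier work is reviewed in Section~\ref{sec:lit}, and Section~\ref{sec:concl} offers some final remarks. All proofs are collected in the Appendix.

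\section{Model}\label{sec:model}

We use the model of \citet{fw} with consumers who are aware of the tax-transfer system. The population is large, except in Section~\ref{sec:finite}.

\subsection{Consumers and goods}

Each consumer may buy one unit of a good. Her valuation $V\ge0$ has finite mean and distribution function $F$. The density $f$ is positive and differentiable on $\mathbb R_+=[0,\infty)$ and is set to zero elsewhere. The phrase ``every $F$'' refers to this class, and assumptions about the shape of $f$ refer to $\mathbb R_+$.

The unit has an environmental cost $Z\ge0$, borne equally by all, and a production cost $\omega(Z)>0$. The consumer observes a signal $S$ about $Z$, and $(Z,S)$ has finite support. Information is \emph{perfect} if $Z$ is a function of $S$, and \emph{imperfect} otherwise. Consumers are \emph{uninformed} if $S$ is constant.

The degree of morality $\kappa\in[0,1]$ has mean $\bar\kappa$ and variance $\sigma^2$, and $V$, $(Z,S)$ and $\kappa$ are independent. Unless otherwise stated, morality is heterogeneous, so that $\sigma^2>0$ and $0<\bar\kappa<1$.

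The planner chooses a tax schedule $\tau$ on the support of $Z$ and rebates the revenue in equal shares. Write
\[
c=c(Z)=\omega(Z)+Z,\qquad \delta=\tau(Z)-Z,\qquad \hat\delta=\E[\delta\mid S]
\]
for the social cost of the unit, the \emph{wedge} between the tax and the environmental cost, and the wedge that the consumer expects. The consumer price is $c+\delta$. The Pigovian tax, $\tau^*(z)=z$, has zero wedge.

\subsection{Moral utility and welfare}

Each purchase leaves the population with revenue net of damage equal to $\delta$. A consumer judges a buying rule $x$, with values in $\{0,1\}$, by her payoff if a share $\kappa$ of the population were to adopt it:
\begin{equation}\label{eq:U}
\E[(V-c-\delta)x]+\kappa\,\E[\delta x]+(1-\kappa)N,
\end{equation}
where $N$ is actual per capita revenue net of damage. She infers nothing about $Z$ from the price, and so replaces $\delta$ by $\hat\delta$ in the middle term. She therefore buys when $V$ exceeds the threshold
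\begin{equation}\label{eq:A}
A=c+\delta-\kappa\hat\delta .
\end{equation}
Welfare is the population average of \eqref{eq:U} at the true wedges:
\begin{equation}\label{eq:W}
W(\tau)=\E\left[\int_A^\infty\bigl(v-c+(\kappa-\bar\kappa)\delta\bigr)f(v)\,dv\right].
\end{equation}
These are the threshold and the welfare function in Section~3.1 of \citet{fw}.

\section{Optimal taxation}\label{sec:perfect}

Our benchmark is Theorem~2 of \citet{fw}. It states that $\tau^*$ uniquely maximizes $W$ among schedules with nonnegative prices if $S=Z$, $F$ is exponential, and $\kappa\le K$ for some $K<2\sqrt2-2$.

\subsection{The gain from a deviation}

Let $u=1-\kappa$ denote responsiveness, with mean $\bar u=1-\bar\kappa$. Define
\[
\Lambda_c(x)=\int_c^x(v-c)f(v)\,dv\ \ge0,
\]
the deadweight loss from using the threshold $x$ in place of $c$, and
\begin{equation}\label{eq:psi}
\psi(y)=\E\bigl[(u-\bar u-y)\one\{u>y\}\bigr]\qquad\text{for }y\ge0,
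\end{equation}
with $\psi(y)=0$ for $y<0$. The function $\psi$ is bounded and right-continuous, has at most countably many discontinuities, and vanishes for $y\ge1$. Below, $\E_\kappa$ and $\Cov$ are taken over $\kappa$ with $(Z,S)$ fixed.

\begin{lemma}\label{lem:gain}
For every schedule, $W(\tau)-W(\tau^*)=\E[\Gamma]$, where
\begin{align}
\Gamma&=-\E_\kappa\left[\int_c^A\bigl(v-c+(\kappa-\bar\kappa)\delta\bigr)f(v)\,dv\right]\label{eq:G1}\\
&=\delta\Cov\bigl(\kappa,1-F(A)\bigr)-\E_\kappa[\Lambda_c(A)].\label{eq:G2}
\end{align}
If information is perfect and $\delta\neq0$, then
\begin{equation}\label{eq:G3}
\Gamma=\delta^2\int_0^1\psi(y)f(c+\delta y)\,dy
=|\delta|\,\E_V\left[\psi\left(\frac{V-c}{\delta}\right)\right].
\end{equation}
\end{lemma}

Equation \eqref{eq:G2} displays the planner's trade-off. A wedge causes a deadweight loss, but it also sorts consumers by morality. When the tax exceeds the damage, a purchase benefits others. The more moral consumers then buy more, and they are the ones who put most weight on that benefit. Under perfect information, the planner can choose the wedge separately for each $z$. Equation \eqref{eq:G3} then splits the integrand into a factor that depends only on morality and a factor that does not depend on it at all.

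\subsection{Optimality for every valuation distribution}

The function $\psi$ is nowhere positive exactly when the following condition holds.

\begin{quote}
\textbf{[N]}: $\E[u-y\mid u>y]\le\bar u$ for all $y\ge0$ with $\Pr(u>y)>0$.
\end{quote}

In reliability theory, a lifetime $u$ with this property is called new better than used in expectation \citep{bp}.

\begin{theorem}\label{thm:nbue}
Suppose that information is perfect. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition [N] holds.
\item[(b)] For every $F$ and $\omega$, the Pigovian tax is optimal among all schedules, and uniquely optimal among schedules with nonnegative prices.
\item[(c)] There is an $F$ such that, for every $\omega$, the Pigovian tax is optimal among all schedules.
\item[(d)] There is an $\omega$ such that, for every truncated normal $F$, the Pigovian tax is optimal among schedules $\tau\ge\tau^*$.
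\end{enumerate}
When they hold, the Pigovian tax is uniquely optimal among all schedules if and only if $\psi$ does not vanish identically on any interval $[0,\varepsilon]$ with $\varepsilon>0$.
\end{theorem}

By (c), no assumption on valuations can substitute for [N] when prices are unrestricted. By (d), a restriction to nonnegative prices cannot substitute for [N] when valuations are unrestricted, or merely log-concave. The condition is often easy to check.

\begin{proposition}\label{prop:suff}
Suppose that information is perfect and that either
\begin{enumerate}
\item[(a)] the endpoints of the support of $\kappa$ satisfy $\kappa_{\max}-\kappa_{\min}\le1-\bar\kappa$, or
\item[(b)] the distribution function of $\kappa$ is log-concave and $\Pr(\kappa=1)=0$.
\end{enumerate}
Then, for every $F$ and $\omega$, the Pigovian tax is uniquely optimal among all schedules.
\end{proposition}

Part (b) covers every log-concave density on $[0,1]$, as well as an atom of selfish consumers combined with a decreasing density. Part (a) covers the estimates that \citet{fw} quote from \citet{vla}, a mean of $0.13$ and a maximum of $0.8$.

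\begin{example}\label{ex:two}
In the \emph{two-group population} $(k,q)$, a share $q\in(0,1)$ has $\kappa=0$ and the rest has $\kappa=k>0$. With $a=1-k$ and $b=\bar\kappa=(1-q)k$,
\begin{equation}\label{eq:psi2}
\psi(y)=\begin{cases}-y&\text{if }0\le y<a,\\ q(b-y)&\text{if }a\le y<1.\end{cases}
\end{equation}
Thus [N] holds if and only if $k\le1-\bar\kappa$, so the bound in Proposition~\ref{prop:suff}(a) is tight. For $k=0.8$ and $q=1/2$, condition [N] fails although $k<2\sqrt2-2$. By Theorem~\ref{thm:nbue}(c), the price restriction in the benchmark theorem therefore cannot simply be deleted.
\end{example}

\subsection{Sharp bounds on morality}

When [N] fails, the shape of the valuation distribution matters. Say that a bound $K\in(0,1)$ is \emph{safe for $F$} if, under perfect information, the Pigovian tax is uniquely optimal among schedules with nonnegative prices for all social costs $c>0$ and all distributions of morality on $[0,K]$, degenerate ones included. The worst cases are two-group populations, which leads to a criterion that involves no distribution of morality.

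\begin{theorem}\label{thm:criterion}
The bound $K$ is safe for $F$ if and only if
\begin{equation}\label{eq:crit}
(p-x)\bigl(F(p)-F(x)\bigr)<\left(\sqrt{\Lambda_c(p)}+\sqrt{\Lambda_c(x)}\right)^2
\end{equation}
whenever $c>0$, $p\ge0$, $p\ne c$, and $x=(1-k)p+kc$ with $0<k\le K$.
\end{theorem}

Here $p$ and $x$ are the thresholds of the selfish and the moral group. The criterion compares the rectangle spanned by their two points on the demand curve with their two deadweight-loss triangles. The next theorem finds the largest safe bound for four nested classes of densities.

\begin{theorem}\label{thm:bounds}
The following bounds are safe:
\begin{enumerate}
\item[(a)] $K=1/2$, for every $F$;
\item[(b)] $K=2/3$, if $f$ is nonincreasing;
\item[(c)] $K=3/4$, if $f$ is convex;
\item[(d)] $K=2\sqrt2-2$, if $f$ is log-convex.
\end{enumerate}
In each of (a)--(c), every larger bound is unsafe for some $F$ in the class. Every bound above $2\sqrt2-2$ is unsafe for every $F$. If $f$ is twice continuously differentiable, then $2\sqrt2-2$ is safe only if $f$ is convex.
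\end{theorem}

Part (d) extends the benchmark theorem to the endpoint $K=2\sqrt2-2$ and to all log-convex densities, such as mixtures of exponentials and Pareto densities of the second kind. Part (b) covers all convex demand curves.

\section{Imperfect information}\label{sec:imperfect}

\subsection{Global optimality}

Under homogeneous morality, the Pigovian tax is optimal for every signal \citep[Proposition~2]{fw}. This conclusion does not survive any degree of heterogeneity.

\begin{theorem}\label{thm:unbounded}
Suppose that information is imperfect and morality is heterogeneous.
\begin{enumerate}
\item[(a)] For every $F$ and $\omega$, welfare is unbounded above on the set of schedules $\tau\ge\tau^*$. In particular, no optimal schedule exists.
\item[(b)] For every $\omega$ and $\varepsilon>0$, there are a truncated normal $F$ and a schedule with $\tau^*\le\tau\le\tau^*+\varepsilon$ such that $W(\tau)>W(\tau^*)$.
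\end{enumerate}
\end{theorem}

Theorems~\ref{thm:nbue} and~\ref{thm:unbounded} together give the characterization announced in the abstract. For any given $\omega$, the Pigovian tax is optimal for every $F$ if and only if information is perfect and [N] holds.

\begin{example}
Let consumers be uninformed, let there be two equally likely goods, and let $\kappa$ equal $0$ or $0.2$ with equal probability. Put the wedges $t$ and $19t$ on the two goods, so that $\hat\delta=10t$. As $t$ grows, demand for the second good vanishes. For the first good, the selfish have the threshold $c+t$ and stop buying, while the moral have the threshold $c-t$ and eventually all buy. By \eqref{eq:W}, $W/t\to1/40$.
\end{example}

In the example, buyers eventually expect a tax that exceeds the price they pay. Part (b) shows that the characterization does not rest on such beliefs, since arbitrarily small surcharges suffice.

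\subsection{Local optimality}

For a given $F$, the Pigovian tax may still be better than all nearby schedules. Let $\|\delta\|=\max_z|\tau(z)-z|$.

\begin{theorem}\label{thm:local}
For any signal,
\[
W(\tau)-W(\tau^*)=-\tfrac12\E[f(c)Q]+o(\|\delta\|^2),
\]
where
\begin{equation}\label{eq:Q}
Q=\bigl(\delta-(\bar\kappa+\sigma^2)\hat\delta\bigr)^2+\sigma^2\bigl(1-2\bar\kappa-\sigma^2\bigr)\hat\delta^2 .
\end{equation}
If $2\bar\kappa+\sigma^2\le1$, the Pigovian tax is a strict local optimum for every $F$, $\omega$ and signal. If $2\bar\kappa+\sigma^2>1$, consumers are uninformed and $Z$ is non-degenerate, then for every $F$ there is an $\omega$ for which it is not a local optimum.
\end{theorem}

The estimates quoted above have a standard deviation of $0.14$, so that $2\bar\kappa+\sigma^2\approx0.28$. Under perfect information, \eqref{eq:Q} reduces to $Q=((1-\bar\kappa)^2-\sigma^2)\delta^2$. The Pigovian tax is then a strict local maximum if $\sigma<1-\bar\kappa$ and a strict local \emph{minimum} if $\sigma>1-\bar\kappa$.

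\section{Extensions}\label{sec:ext}

\subsection{Proportional taxes}

The schedules behind Theorem~\ref{thm:unbounded} single out one good. In practice, a planner often sets just one price per unit of emissions, $\tau(z)=\gamma z$. Within this class, global optimality can be recovered under imperfect information. Assume that $Z$ is not identically zero, and let
\[
\rho=\max\left\{\frac{\E[Z\mid S=s]}{z}:(z,s)\in\operatorname{supp}(Z,S),\ z>0\right\}
\]
be the largest ratio of an expected to a true, positive environmental cost.

\begin{proposition}\label{prop:linear}
If $\bar\kappa+\rho\kappa_{\max}\le1$, then $\gamma=1$ is the unique optimal proportional tax for every $F$ and $\omega$. Conversely, for any $\rho\ge1$ and $0<\bar\kappa<\kappa_{\max}\le1$ that violate this inequality, there is an economy with these parameters in which $\gamma=1$ is not optimal.
\end{proposition}

\subsection{Finite populations}\label{sec:finite}

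With $n\ge2$ consumers, each also bears the share $1/n$ of the consequences of her own purchase. Welfare is still given by \eqref{eq:W}, with $\kappa$ drawn uniformly from $\kappa_1,\dots,\kappa_n$, but $\kappa$ in the threshold \eqref{eq:A} is replaced by $\tilde\kappa=1/n+(1-1/n)\kappa$ \citep[Section~3]{fw}.

\begin{proposition}\label{prop:finite}
With $n$ consumers, Theorem~\ref{thm:unbounded} holds unchanged, and Theorem~\ref{thm:nbue} holds with [N] replaced by
\begin{equation}\label{eq:Nn}
\E[u\mid u>y]\le\bar u+(1-1/n)y\quad\text{for all $y\ge0$ with $\Pr(u>y)>0$.}
\end{equation}
Under \eqref{eq:Nn} and perfect information, the optimum is unique among all schedules. Condition \eqref{eq:Nn} holds if $\kappa_i\le1/2$ for all $i$.
\end{proposition}

\section{Related literature}\label{sec:lit}

The closest work is \citet{fw}, to whom we owe the model, the welfare criterion, the first-order property of the Pigovian tax, and the constant $2\sqrt2-2$. They use the memoryless property of the exponential distribution to factor the welfare function, and then bound the variance of an exponentially tilted distribution of morality. We adapt that variance argument in the last step of the proof of Theorem~\ref{thm:bounds}(d). The representation \eqref{eq:G3} takes the place of the memoryless property, and it yields necessary conditions as well as sufficient ones.

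The Kantian approach to externalities goes back to \citet{laffont}. \citet{du} evaluate policy by material welfare. Under that criterion, the covariance term in \eqref{eq:G2} is absent and the Pigovian tax is always optimal. \citet{ep} distinguish moral from material welfare, and obtain type-specific taxes below the Pigovian level for consumers who disregard the rebate. \citet{bprw} study the taxes that emerge from voting when some consumers are socially responsible. In the literature on tax salience, \citet{trj} show that dispersion in consumers' responses to a tax raises its efficiency cost. The same force operates through the deadweight loss in \eqref{eq:G2}, but here dispersion also brings a gain.

Our tools are classical. Condition [N], and the fact that it follows from a log-concave survival function, belong to reliability theory \citep{bp}. For exponential valuations with mean $\mu$ and nonnegative prices, the gain has the sign of $(1-\theta\bar u)\E[e^{\theta u}]-1$, where $\theta=-\delta/\mu$; see \eqref{eq:Jexp}. Nonpositivity of this expression defines the $\mathcal L$-class of \citet{klefsjo} when required for all $\theta<0$, and the $\mathcal M$-class of \citet{km} when required for all $\theta>0$. Klar and M\"uller characterize these classes by expected residual lifetimes after random times, an idea close to \eqref{eq:G3}. The reduction to two-point distributions and the sign-change comparisons in the Appendix are standard devices in the theory of moment problems \citep{ks}.

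\section{Concluding remarks}\label{sec:concl}

For perfectly informed consumers, the case for the Pigovian tax does not depend on a particular demand curve. A single condition on the distribution of morality is necessary and sufficient for it to be optimal for all of them. We have not characterized the optimal tax in the cases where the Pigovian tax fails.

The result on imperfect information is better read as a warning about the welfare criterion than as policy advice. It rests on two features of the model: moral utility counts in welfare, and consumers do not learn from prices. Whether the Pigovian tax regains its optimality when consumers draw some inference from prices is a question that we leave open.

\newpage
\appendix
\noindent{\Huge\textbf{Appendix}}\bigskip

\noindent We say that $F$ \emph{concentrates at} $v_0>0$ when it is a normal distribution with mean $v_0$, conditioned on $\mathbb R_+$, and its variance tends to zero.

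\bigskip

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Fix $(Z,S)$. Since $\kappa-\bar\kappa$ has mean zero, conditional welfare under the Pigovian tax is
\[
\int_c^\infty(v-c)f(v)\,dv=\E_\kappa\left[\int_c^\infty\bigl(v-c+(\kappa-\bar\kappa)\delta\bigr)f(v)\,dv\right].
\]
Subtracting this from conditional welfare under $\tau$ gives \eqref{eq:G1}. The integral in \eqref{eq:G1} equals $\Lambda_c(A)+(\kappa-\bar\kappa)\delta(F(A)-F(c))$, which gives \eqref{eq:G2}.

Under perfect information, $A=c+\delta u$. Since $\kappa-\bar\kappa=\bar u-u$, the substitution $v=c+\delta y$ turns \eqref{eq:G1} into
\[
\Gamma=\delta^2\,\E_\kappa\left[\int_0^u(u-\bar u-y)f(c+\delta y)\,dy\right]
\]
for either sign of $\delta$. Fubini's theorem gives the first equality in \eqref{eq:G3}, and changing variables back gives the second.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:nbue}]
Assume (a). Then $\psi\le0$, so $\Gamma\le0$ for every wedge by \eqref{eq:G3}. Let $u_{\max}$ be the top of the support of $u$. For $u_{\max}-\bar u<y<u_{\max}$, we have $y>0$, $\Pr(u>y)>0$ and $u-\bar u-y<0$, so $\psi(y)<0$. If $c+\delta\ge0$, then $f(c+\delta y)>0$ for all $y\in[0,1]$, and hence $\Gamma<0$ when $\delta\ne0$. This proves (b). Clearly, (b) implies (c) and (d).

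Suppose that (a) fails. By right-continuity, $\psi$ is positive on an interval, and so there is a continuity point $y_0>0$ with $\psi(y_0)>0$. We change the tax at a single $z$. Given any $F$, take $\delta=-c/y_0$ and let $\omega(z)$, and thus $c$, tend to infinity. By \eqref{eq:G3} and bounded convergence,
\[
\Gamma/|\delta|=\E_V\bigl[\psi\bigl(y_0(1-V/c)\bigr)\bigr]\to\psi(y_0)>0,
\]
so (c) fails. Given any $\omega$, take $\delta=1$ and let $F$ concentrate at $c+y_0$. Then $\Gamma=\E_V[\psi(V-c)]\to\psi(y_0)>0$, so (d) fails.

For the last claim, assume (a). If $\psi$ vanishes identically on no interval $[0,\varepsilon]$, then for each $\delta\neq0$ right-continuity makes it negative on a subinterval of $[0,c/|\delta|]$. There $f(c+\delta y)>0$, so $\Gamma<0$. If instead $\psi=0$ on $[0,\varepsilon]$, take $\delta=-c/\varepsilon$. Then $f(c+\delta y)=0$ for $y>\varepsilon$, so $\Gamma=0$.
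\end{proof}

\bigskip

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
By Theorem~\ref{thm:nbue}, it suffices to show that $\psi\le0$, with strict inequality for all small $y>0$.

In case (a), the support of $u$ has endpoints with $u_{\max}-u_{\min}\le\bar u<u_{\max}$, so $u_{\min}>0$. For $0\le y<u_{\min}$, we have $\psi(y)=-y$. For $y\ge u_{\min}$, we have $u-\bar u-y\le0$ almost surely.

In case (b), the survival function $T(y)=\Pr(u>y)$ is log-concave, being the pointwise limit of the log-concave functions $\Pr(\kappa\le1-y-\varepsilon)$ as $\varepsilon\downarrow0$. Since $T(0)=1$, it follows that $T(y+t)\le T(y)T(t)$ for $y,t\ge0$. Hence
\[
\psi(y)=\int_0^\infty\bigl(T(y+t)-T(y)T(t)\bigr)\,dt\le0.
\]
If $0<y<u_{\max}$, the integrand is negative for $u_{\max}-y<t<u_{\max}$, so $\psi(y)<0$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The bound $K$ is safe if and only if $\Gamma<0$ for all $c>0$, all nonzero $\delta\ge-c$, and all distributions $G$ of $u$ on $[1-K,1]$. Since $A=c+\delta u$, equation \eqref{eq:G2} reads
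\begin{equation}\label{eq:cov}
\Gamma=\Cov\bigl(A,F(A)\bigr)-\E_\kappa[\Lambda_c(A)].
\end{equation}
This is negative if $G$ is degenerate, because $\Lambda_c(x)>0$ for $x\ne c$.

Let $G$ be non-degenerate. Write $G_0$ for the point mass at $\bar u$ and, for $\alpha<\bar u<\beta$, write $G_{\alpha\beta}$ for the distribution on $\{\alpha,\beta\}$ with mean $\bar u$. Then $G$ is the mixture
\[
G=\Pr(u=\bar u)\,G_0+\iint_{\alpha<\bar u<\beta}\frac{\beta-\alpha}{\E[(u-\bar u)^+]}\,G_{\alpha\beta}\;G(d\alpha)\,G(d\beta).
\]
Indeed, $(\beta-\alpha)G_{\alpha\beta}$ has mass $\beta-\bar u$ at $\alpha$ and $\bar u-\alpha$ at $\beta$, and $\E[(u-\bar u)^+]=\E[(\bar u-u)^+]$. For a fixed mean, \eqref{eq:G1} is linear in $G$. It therefore suffices to consider the distributions $G_{\alpha\beta}$ with $1-K\le\alpha<\beta\le1$.

Let $q$ be the mass of $G_{\alpha\beta}$ at $\beta$. The wedge $\delta$ generates the same distribution of thresholds as the wedge $\beta\delta\ge-c$ does in the two-group population $(k,q)$ with $k=1-\alpha/\beta\le K$. By \eqref{eq:cov}, the two gains are equal. So $K$ is safe if and only if $\Gamma<0$ in all two-group populations with $k\le K$.

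In such a population, the thresholds are $p=c+\delta$ and $x=(1-k)p+kc$, and \eqref{eq:cov} gives
\[
\frac{\Gamma}{q(1-q)}=(p-x)\bigl(F(p)-F(x)\bigr)-\left(\frac{\Lambda_c(p)}{1-q}+\frac{\Lambda_c(x)}{q}\right).
\]
Both deadweight losses are positive. By the Cauchy--Schwarz inequality, the last bracket has the minimum $(\sqrt{\Lambda_c(p)}+\sqrt{\Lambda_c(x)})^2$ over $q\in(0,1)$, and this minimum is attained. Thus $\Gamma<0$ for all $q$ if and only if \eqref{eq:crit} holds.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By the preceding proof, we need only consider a two-group population with $k\le K$. Use the notation of Example~\ref{ex:two}, so that $u\in\{a,1\}$ and $\bar u=a+qk$. For a function $g$ on $[0,1]$, let
\begin{align*}
J(g)=\int_0^1\psi(y)g(y)\,dy&=-\int_0^a yg(y)\,dy+q\int_a^1(b-y)g(y)\,dy\\
&=\E\left[\int_0^u(u-\bar u-y)g(y)\,dy\right].
\end{align*}
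By \eqref{eq:G3}, we must show that $J(g)<0$ for $g(y)=f(c+\delta y)$, where $\delta\ge-c$ and $\delta\neq0$. This $g$ is positive, and it is monotone, convex or log-convex whenever $f$ is. A log-convex $f$ is convex. A convex $f$ is strictly decreasing, since it is positive and integrable on $\mathbb R_+$.

\medskip
\textit{Part (a).} If $b\le a$, then $J(g)<0$ for every positive $g$. This covers $k\le1/2$, where $b<k\le a$.

In parts (b)--(d), we may thus assume that $a<b$. By \eqref{eq:psi2}, $\psi$ is then nonnegative on $[a,b]$ and nonpositive elsewhere, so
\begin{equation}\label{eq:compare}
J(g)\le J(h)\quad\text{if $g\le h$ on $[a,b]$ and $g\ge h$ on the rest of $[0,1]$.}
\end{equation}

\medskip
\textit{Parts (b) and (c) with $\delta>0$.} Let $k\le3/4$, and let $g$ be positive and nonincreasing. Dropping the integral over $[b,1]$ and comparing $g$ with $g(a)$ gives
\[
J(g)\le\tfrac12g(a)\bigl(q(b-a)^2-a^2\bigr).
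\]
Here $0<b-a=k(2-q)-1\le\frac12-\frac34q$. On $[0,2/3]$, the function $q(\frac12-\frac34q)^2$ has the maximum $2/81$, at $q=2/9$. Since $2/81<1/16\le a^2$, we obtain $J(g)<0$. In particular, $J(1)<0$.

\medskip
\textit{Part (b) with $\delta<0$.} Now $g$ is nondecreasing, so the $g$-weighted mean of $y$ on $[a,1]$ is at least the midpoint $1-k/2$. For $k\le2/3$, we have $b<k\le1-k/2$. Hence $\int_a^1(b-y)g(y)\,dy<0$ and $J(g)<0$.

\medskip
\textit{Part (c) with $\delta<0$.} Now $g$ is increasing and convex. Let $l$ be the affine function that agrees with $g$ at $a$ and $b$. As $g$ is convex and positive, \eqref{eq:compare} gives $J(g)\le J(l^+)$. Since $l$ is increasing and $l(a)>0$, its positive part on $[0,1]$ is a nonzero, nonnegative linear combination of the constant $1$ and a function $(y-t)^+$ with $0\le t<a$. We already know that $J(1)<0$. With $\varepsilon=a-t\in(0,a]$, integration gives
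\begin{align*}
6J\bigl((y-t)^+\bigr)&=\E\bigl[(u-t)^2(u-t-3\bar u)\bigr]\\
&=(1-q)\varepsilon^2(\varepsilon-3\bar u)+(1-t)^2\,q\,(k-3a+\varepsilon-3qk).
\end{align*}
Since $a\ge1/4$, we have $\varepsilon-3\bar u\le-2a\le-1/2$ and $1-q=b/k>1/(4k)$. The first term is therefore at most $-\varepsilon^2/(8k)$. Since $k\le3a$, $(1-t)^2\le1$ and $q(\varepsilon-3qk)\le\varepsilon^2/(12k)$, the second term is at most $\varepsilon^2/(12k)$. The sum is negative, so $J(g)\le J(l^+)<0$.

\medskip
\textit{Part (d).} Let $Ce^{\theta y}$, with $C>0$, agree with $g$ at $a$ and $b$. Then $\theta\ne0$, as $g$ is strictly monotone. Log-convexity and \eqref{eq:compare} give $J(g)\le CJ(e^{\theta y})$. With $M(\theta)=\E[e^{\theta u}]$, integration yields
\begin{equation}\label{eq:Jexp}
\theta^2J(e^{\theta y})=H(\theta)-1,\qquad\text{where } H(\theta)=(1-\theta\bar u)M(\theta).
\end{equation}
It remains to show that $H(\theta)<1$ for $\theta\ne0$, which we do along the lines of \citet{fw}. The tilted mean $m=M'/M$ lies in $(a,1)$ and satisfies $m'=(m-a)(1-m)>0$. Thus
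\[
\frac{d}{d\theta}\left(\theta+\frac1m\right)=\frac{2m^2-(1+a)m+a}{m^2}.
\]
The numerator has discriminant $(1+a)^2-8a$, which is nonpositive because $3-2\sqrt2\le a<1$. The derivative is therefore positive except at no more than one $\theta$. So $\theta+1/m$ is strictly increasing, and it equals $1/\bar u$ at $\theta=0$. It follows that
\[
H'(\theta)=\bar u\,m\,M\left(\frac1{\bar u}-\theta-\frac1m\right)
\]
has the sign of $-\theta$. Hence $H(\theta)<H(0)=1$ for $\theta\neq0$.

\medskip
\textit{Sharpness of (a).} If $k>1/2$ and $q$ is small, the two-group population violates [N]. By Theorem~\ref{thm:nbue}(d), $k$ is unsafe for some truncated normal $F$.

\medskip
\textit{Sharpness of (b) and (c).} Take $c=1/k$ and $\delta=-c$. For the uniform density on $[0,1]$, we get $g(y)=\one\{y\ge a\}$. For the triangular density $2(1-v)^+$, we get $g(y)=2(y-a)^+/k$. The respective values of $J(g)$ are
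\[
qk\left((1-q)k-1+\frac k2\right)\qquad\text{and}\qquad qk\left((1-q)k-1+\frac k3\right).
\]
For small $q$, the first is positive if $k>2/3$ and the second if $k>3/4$.

To obtain densities in our class, multiply $V$ by an independent lognormal variable $R$. The new density $\E[R^{-1}f(v/R)]$ is positive and differentiable on $\mathbb R_+$, has finite mean, and is nonincreasing or convex if $f$ is. Let $R\to1$ in probability. Since $\psi$ is bounded with finitely many discontinuities and $V$ has no atoms, the last expression in \eqref{eq:G3} converges to its value for the original density. It is thus eventually positive.

\medskip
\textit{Sharpness of (d).} Take $q=a/(1+a)$, so that $\bar u=2a/(1+a)$ and $\E[u^2]=a$. Then
\[
J(1)=\tfrac12\E[u^2]-\bar u^2=\frac{a\bigl((1+a)^2-8a\bigr)}{2(1+a)^2},
\]
which is positive if $2\sqrt2-2<k<1$. For every $F$ and $c$, we have $J(g)\to f(c)J(1)$ as $\delta\to0$. So such a $k$ is never safe.

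Finally, let $k=2\sqrt2-2$, with the same formula for $q$. Then $w=u/\bar u$ takes the values $2\pm\sqrt2$. From $w^2=4w-2$, its first four moments are $1$, $2$, $6$ and $20$. Since
\[
J(y^j)=\frac{\E[u^{j+2}]}{(j+1)(j+2)}-\frac{\bar u\,\E[u^{j+1}]}{j+1},
\]
we obtain $J(1)=J(y)=0$ and $J(y^2)=-\bar u^4/3$. If $f$ is twice continuously differentiable, Taylor's formula gives $J(g)=-\bar u^4f''(c)\delta^2/6+o(\delta^2)$. Safety therefore requires $f''(c)\ge0$ for all $c>0$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
As information is imperfect, there is a pair $(z_0,s_0)$ in the support with $\pi=\Pr(Z=z_0\mid S=s_0)\in(0,1)$. As morality is heterogeneous, there is a $k\in(0,1)$ with $\Pr(\kappa=k)=0$ and $0<\Pr(\kappa>k)<1$. Then $B=\Cov(\kappa,\one\{\kappa>k\})>0$. Define
\begin{equation}\label{eq:h}
h(z_0)=\frac{k(1-\pi)}{1-k\pi},\qquad h(z)=1\ \text{ for }z\ne z_0,
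\end{equation}
and $\hat h(s)=\E[h(Z)\mid S=s]$. Both $h$ and $\hat h$ take values in $(0,1]$, and $h(z_0)=k\hat h(s_0)$.

Consider $\tau=\tau^*+\lambda h$ with $\lambda>0$. At every $(z,s)$, the threshold $A=c+\lambda(h(z)-\kappa\hat h(s))$ decreases in $\kappa$. So $1-F(A)$ is nondecreasing in $\kappa$, and the covariance term in \eqref{eq:G2} is nonnegative. At $(z_0,s_0)$,
\begin{equation}\label{eq:A0}
A=c(z_0)+\lambda\hat h(s_0)(k-\kappa).
\end{equation}

(a) Let $\lambda\to\infty$. By \eqref{eq:A0}, $1-F(A)\to\one\{\kappa>k\}$ almost surely at $(z_0,s_0)$, so the covariance there tends to $B$. All deadweight losses are bounded, since $\Lambda_c\le\E[V]+c$. Lemma~\ref{lem:gain} gives
\[
\liminf_{\lambda\to\infty}\frac{W(\tau^*+\lambda h)}{\lambda}\ge\Pr(Z=z_0,S=s_0)\,h(z_0)\,B>0.
\]

(b) Let $c_0=c(z_0)$. Fix $\lambda\in(0,\varepsilon]$ smaller than every nonzero value of $|c(z)-c_0|$, and let $F$ concentrate at $c_0$. Note that $|A-c|\le\lambda$. Where $c\ne c_0$, equation \eqref{eq:G1} gives $|\Gamma|\le2\lambda\Pr(|V-c|\le\lambda)\to0$. Where $c=c_0$, the deadweight loss is at most $\E|V-c_0|\to0$, so $\liminf\Gamma\ge0$. At $(z_0,s_0)$, equation \eqref{eq:A0} again gives $1-F(A)\to\one\{\kappa>k\}$ almost surely, so $\Gamma\to\lambda h(z_0)B>0$. Hence $\E[\Gamma]$ is eventually positive.
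\end{proof}

\bigskip

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We have $|A-c|\le2\|\delta\|$, and $f$ is continuous at each of the finitely many values $c>0$. Replacing $f(v)$ by $f(c)$ in \eqref{eq:G1} thus gives
\begin{align*}
\Gamma&=-f(c)\,\E_\kappa\left[\tfrac12(\delta-\kappa\hat\delta)^2+(\kappa-\bar\kappa)\delta(\delta-\kappa\hat\delta)\right]+o(\|\delta\|^2)\\
&=-\tfrac12f(c)\left((\delta-\bar\kappa\hat\delta)^2+\sigma^2\hat\delta^2-2\sigma^2\delta\hat\delta\right)+o(\|\delta\|^2).
\end{align*}
Completing the square in $\delta$ yields \eqref{eq:Q}. Put $r=\bar\kappa+\sigma^2$. Since $\sigma^2\le\bar\kappa(1-\bar\kappa)$, we have $0<r<1$.

If $2\bar\kappa+\sigma^2\le1$, then $Q\ge0$, and $\E[f(c)Q]=0$ requires $\delta=r\hat\delta$ almost surely. Conditioning on $S$ then gives $\hat\delta=r\hat\delta$, so $\hat\delta=0$ and $\delta=0$. The quadratic form $\E[f(c)Q]$ is therefore positive definite on the finite-dimensional space of wedges, and $\tau^*$ is a strict local optimum.

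If $2\bar\kappa+\sigma^2>1$ and consumers are uninformed, pick any $z_0$ in the support and define $h$ by \eqref{eq:h} with $k=r$. For $\delta=h$, the square in \eqref{eq:Q} vanishes at $z_0$, so $Q<0$ there. Note that $Q$ does not depend on $\omega$. Fix $\omega(z_0)$. As $f$ is integrable, we can choose the other production costs so that $f(c(z))$ is arbitrarily small for $z\neq z_0$. Then $\E[f(c)Q]<0$, and $W(\tau^*+\lambda h)>W(\tau^*)$ for all small $\lambda\ne0$.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $\gamma\ne1$ and fix $(z,s)$. If $z=0$, then $\delta=0$ and $\Gamma\le0$ by \eqref{eq:G2}. If $z>0$, then $\delta=(\gamma-1)z\neq0$ and $\hat\delta=r\delta$, where $r=\E[Z\mid S=s]/z\le\rho$. Substituting $v=c+\delta y$ in \eqref{eq:G1},
\[
\Gamma=\delta^2\,\E_\kappa\left[\int_0^{1-r\kappa}(\bar\kappa-\kappa-y)f(c+\delta y)\,dy\right].
\]
By assumption $1-r\kappa\ge\bar\kappa$, and the integrand is nonpositive for $y\ge\bar\kappa$. Cutting the integral off at $\bar\kappa$ and taking the expectation gives
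\[
\Gamma\le-\delta^2\int_0^{\bar\kappa}yf(c+\delta y)\,dy<0.
\]
Since $\Pr(Z>0)>0$, the first claim follows.

For the converse, take the two-group population with $k=\kappa_{\max}$ and mean $\bar\kappa$. Let consumers be uninformed, let $\omega$ be constant, and let $Z$ equal $1$ or $2\rho-1$ with equal probability. This economy has the prescribed $\rho$. Choose $y_0$ with $\max\{0,1-\rho k\}<y_0<\bar\kappa$, put $\gamma=1+\lambda$ for a small $\lambda>0$, and let $F$ concentrate at $c(1)+\lambda y_0$. At $z=1$, this valuation lies below the threshold $c(1)+\lambda$ of the selfish, and above both $c(1)$ and the threshold $c(1)+\lambda(1-\rho k)$ of the moral. So \eqref{eq:G1} gives $\Gamma\to q\lambda(\bar\kappa-y_0)>0$. If $\rho>1$ and $\lambda$ is small enough, the ranges of integration for the other good stay away from this valuation, and its gain tends to zero. Hence $\E[\Gamma]$ is eventually positive.
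\end{proof}

\bigskip

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Equations \eqref{eq:G1} and \eqref{eq:G2} hold with $A=c+\delta-\tilde\kappa\hat\delta$. Since $\tilde\kappa\in[0,1]$ is strictly increasing in $\kappa$, the proof of Theorem~\ref{thm:unbounded} applies with $\tilde\kappa$ in the thresholds, with $k$ chosen for the distribution of $\tilde\kappa$, and with $B=\Cov(\kappa,\one\{\tilde\kappa>k\})>0$.

Let $\nu=1-1/n$. Under perfect information, $A=c+\delta\nu u$, so \eqref{eq:G3} holds with $\psi$ replaced by
\[
\psi_n(y)=\E\bigl[(u-\bar u-y)\one\{\nu u>y\}\bigr]\qquad\text{for } y\ge0,
\]
and $\psi_n(y)=0$ for $y<0$. This function is bounded and right-continuous with finitely many discontinuities, and $\psi_n\le0$ is equivalent to \eqref{eq:Nn}. If \eqref{eq:Nn} fails, the proof of Theorem~\ref{thm:nbue} shows that (c) and (d) fail. If it holds, then $\psi_n(0)=\bar u\Pr(u=0)\le0$, so all $n$ values of $u$ are positive. Thus $\psi_n(y)=-y$ for small $y\ge0$, and $\Gamma<0$ for every $\delta\ne0$.

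Finally, let all $\kappa_i\le1/2$, and let $\Pr(u>y)>0$. If $\Pr(u\le y)=0$, the inequality in \eqref{eq:Nn} is trivial. Otherwise $y\ge1/2$ and $\Pr(u\le y)\le\nu$, so
\[
\E[u\mid u>y]-\bar u=\Pr(u\le y)\bigl(\E[u\mid u>y]-\E[u\mid u\le y]\bigr)\le\nu/2\le\nu y,
\]
which is \eqref{eq:Nn}.
\end{proof}

\end{document}
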